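\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Computing Julia sets by Harnack's inequality]{Harnack's inequality computes filled Julia sets with empty interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from the mean value property of harmonic functions the theorem of Binder, Braverman and
Yampolsky that polynomial filled Julia sets without interior are uniformly computable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Julia sets of polynomials}
Throughout this note
$$p(z)=a_0+a_1z+\cdots+a_dz^d,\qquad a_d\neq 0,\quad d\geq 2,$$
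is a complex polynomial, and $p^n$ is its $n$-th iterate. The {\it filled Julia set} of $p$ is
$$K_p=\{z\in\CC:\ \text{the sequence }p^n(z)\text{ is bounded}\}.$$
It contains the fixed points of $p$, so it is not empty, and we will see below that it is compact.
Its boundary is the {\it Julia set} $J_p$. Thus $K_p=J_p$ exactly when $K_p$ has empty interior.
Background can be found in \cite{Mil}, although our proof needs nothing from complex dynamics beyond
the definition of $K_p$.

\subsection*{Computability of planar sets}
We write $B(x,r)$ for the {\it closed} disk with center $x$ and radius $r$, and put
$B(S,\ve)=\bigcup_{x\in S}B(x,\ve)$. The Hausdorff distance $d_H(S,T)$ between non-empty compact sets
is the least $\ve$ for which $S\subset B(T,\ve)$ and $T\subset B(S,\ve)$.

The model of computation is that of \cite{BBY,Wei}. An {\it oracle} $\phi$ for $p$ supplies, on
request, rational approximations of the coefficients to any prescribed accuracy. A Turing machine
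$M^\phi$ with access to $\phi$ {\it computes} a compact set $S$ if on each input $k\in\NN$ it
returns a finite union $S_k$ of closed disks, with dyadic centers and radii, such that
$d_H(S_k,S)<2^{-k}$. It {\it computes} a real number if it can approximate that number to any
prescribed accuracy. Note that a true strict inequality between two such numbers can be confirmed in
finite time, by refining the approximations until they separate.

\subsection*{Statement of the result}
We give a new proof of the main theorem of \cite{BBY}:

\begin{thm}[Binder, Braverman, Yampolsky]
\label{mainthm}
Let $d\geq 2$. There is a single oracle Turing machine $M^\phi$ which computes $K_p$ whenever
$\phi$ is an oracle for a polynomial $p$ of degree $d$ and $K_p$ has empty interior.
\end{thm}

\noindent
It is easy to confirm that a disk misses $K_p$: one waits for it to escape. The difficulty is to
confirm that a disk is close to $K_p$. In \cite{BBY} this is done by producing a dense sequence of
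points of $J_p$. That argument invokes the Fatou--Julia theorem on the density of repelling cycles,
together with a certified algorithm for the roots of $p^n(z)-z$. It can be trimmed: when $K_p=J_p$
the multipliers need not be checked, and the iterated preimages of one fixed point serve equally
well. These variants still need a root finder and a density theorem, which is usually derived from
Montel's theorem on omitted values. One may also go through the computability of the
Brolin--Lyubich measure \cite{BBRY}, whose support is $J_p$; see the survey \cite{RY}. Braverman and
Yampolsky \cite{BY} later showed that every filled Julia set is computable, by a machine which is
allowed to depend on the polynomial.

The proof below never locates a point of $K_p$. It uses no density theorem, no normal families, no
root finding, and no computation of preimages. Its only analytic input is that $\log|f|$ has the mean
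value property wherever the holomorphic function $f$ does not vanish. The algorithm only evaluates
$\log\max(1,|p^n|)$ at rational points.

Both of our lemmas are classical, and we prove them in full. The first constructs the Green function
$G$ of $K_p$ (see \cite{Bro} and \cite[\S 9]{Mil}). The second is Harnack's inequality, with its
textbook proof (see \cite[Chapter 2]{GT}). The idea of reading the distance to $K_p$ from $G$ is also
old. It underlies the {\it distance estimator method} of Milnor and Fisher \cite{Mil2,Fis}, which
draws pictures using the quotient $G/|\nabla G|$; the accuracy of that method is studied in
\cite{YFG}. Our test is a derivative-free relative of it. What we add is the observation that this
test gives a complete proof of Theorem~\ref{mainthm}, which we have not seen elsewhere.

\section{Proof of the Main Theorem}

\subsection*{Idea of the proof}
The set $K_p$ is the zero set of a computable function $G\geq 0$. On a disk which is far from $K_p$
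compared to its radius, $G$ varies by a factor of at most $4$. A larger variation therefore proves
that $K_p$ is nearby. If $K_p$ has no interior, then a disk which meets $K_p$ always exhibits such a
variation, since $G$ vanishes at one of its points and is positive at another.

\medskip

Take an integer $A\geq\max\big(1/|a_d|,\ |a_0|+\cdots+|a_d|\big)$. Since $a_d\neq 0$, such an integer
can be found from the oracle. Set
$$R=2A^2,\qquad C=d\log R,\qquad h(z)=\log\max(1,|z|),\qquad g_n=d^{-n}\,h\circ p^n.$$

\begin{lem}
\label{green}
The functions $g_n$ converge to a continuous function $G\geq 0$, with
\begin{equation}
\label{rate}
|G-g_n|\leq Cd^{-n}\quad\text{on }\CC\quad\text{for all }n\geq 0.
\end{equation}
Moreover, $K_p=\{G=0\}\subset B(0,R^d)$.
\end{lem}

\begin{proof}
We claim that $|h(p(z))-d\,h(z)|\leq C$ for all $z$. The bound $h(p(z))\leq d\,h(z)+C$ follows from
$|p(z)|\leq A\max(1,|z|)^d$. The bound $h(p(z))\geq d\,h(z)-C$ is trivial for $|z|\leq R$, where its
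right side is at most $0$. For $|z|\geq R$ it follows from
$$|p(z)|\geq |z|^d/A-A|z|^{d-1}\geq |z|^d/(2A).$$
Applying the claim at the point $p^n(z)$ gives $|g_{n+1}-g_n|\leq Cd^{-(n+1)}$. Summing the geometric
series, we obtain uniform convergence and \eqref{rate}.

If the orbit of $z$ is bounded, then $g_n(z)\to 0$, so $G(z)=0$. Conversely, if $G(z)=0$, then
\eqref{rate} gives $h(p^n(z))\leq C$ for all $n\geq0$, so the whole orbit of $z$ lies in $B(0,R^d)$.
\end{proof}

\begin{lem}
\label{harnack}
If $B(x,5r)$ misses $K_p$, then $G(z)\leq 4G(w)$ for all $z,w\in B(x,r)$.
\end{lem}

\begin{proof}
The minimum of $G$ on $B(x,5r)$ is positive. By \eqref{rate}, for all large $n$ we have $g_n>0$ on
this disk, so $g_n=d^{-n}\log|p^n|$ is harmonic there. Since $B(z,2r)\subset B(w,4r)\subset B(x,5r)$,
the mean value property with respect to area gives
$$g_n(z)=\frac{1}{4\pi r^2}\int_{B(z,2r)}g_n\ \leq\ \frac{1}{4\pi r^2}\int_{B(w,4r)}g_n=4g_n(w).$$
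Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For a disk $B$ with dyadic center and radius, the numbers $\min_B G$ and $\max_B G$ can be computed
from the oracle. Indeed, by \eqref{rate} it is enough to compute the extrema of $g_n$. As $h$ is
$1$-Lipschitz, any bound $L$ for $|(p^n)'|$ on $B$ is a Lipschitz constant for $g_n$ on $B$, and such
a bound is obtained from the coefficients of $p^n$. The values of $g_n$ on a finite $\delta$-dense set
of rational points of $B$ then give its extrema to within $L\delta$.

On input $k$, set $r=2^{-(k+3)}$. Call $B(x,r)$ a {\it pixel} if $x\in r(\ZZ+i\ZZ)$ and
$|x|\leq R^d+1$. There are finitely many pixels, and by Lemma~\ref{green} they cover $K_p$. For each
pixel $B$, the machine refines its approximations of $\min_B G$ and $\max_B G$ until it confirms one
of the following two inequalities, and acts on the first one confirmed:
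\begin{itemize}
\item if $\min_B G>0$, it discards $B$;
\item if $\max_B G>4\min_B G$, it keeps $B$.
\end{itemize}
The output $S_k$ is the union of the pixels kept.

\medskip
\noindent
{\bf Termination.} Since $K_p$ has empty interior, it contains no pixel. Hence $\max_B G>0$ for every
pixel $B$. So if the first inequality is false, then $\min_B G=0$ and the second is true. Both are
strict, so one of them is confirmed in finite time.

\medskip
\noindent
{\bf Correctness.} A discarded pixel misses $K_p=\{G=0\}$, so $K_p\subset S_k$. If $B(x,r)$ is kept,
then $B(x,5r)$ meets $K_p$ by Lemma~\ref{harnack}, so $S_k\subset B(K_p,6r)$. Therefore
$d_H(S_k,K_p)\leq 6r<2^{-k}$.
\end{proof}

\section{Conclusion}

The hypothesis on the interior entered only in the proof of termination. For an arbitrary polynomial
of degree $d$, the machine halts unless some pixel lies entirely in $K_p$, and any picture that it
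returns is correct. The argument is specific to polynomials, and we do not treat the extension to
rational maps which is also given in \cite{BBY}.

The two lemmas also explain why no approximation from the inside is needed. In \cite{BBY} the
periodic points serve to decide when the preimages of a large disk have come close to $K_p$. These
preimages carry that information themselves: once one of them is thin, four more steps suffice.

\begin{prop}
Let $p$ be any polynomial of degree $d\geq 2$, and let $D=B(0,R^{2d})$. If $p^{-n}(D)$ contains no
closed disk of radius $r$, then
$$K_p\subset p^{-(n+4)}(D)\subset B(K_p,5r).$$
\end{prop}

\begin{proof}
The first inclusion holds because $p(K_p)\subset K_p\subset D$. For the second, note that
$D=\{h\leq 2C\}$, and let $x\in p^{-(n+4)}(D)$. By \eqref{rate},
$$G(x)\leq 3Cd^{-(n+4)}<\tfrac14\,Cd^{-n}.$$
By hypothesis, $B(x,r)$ contains a point $z$ with $p^n(z)\notin D$, and \eqref{rate} gives
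$G(z)>Cd^{-n}$. Thus $G(z)>4G(x)$, and $B(x,5r)$ meets $K_p$ by Lemma~\ref{harnack}.
\end{proof}

\noindent
This gives no bound on how large $n$ must be before $p^{-n}(D)$ becomes thin, and so it leaves open
the computational complexity of these sets.

\end{document}
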